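\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\lam}{\lambda}
\newcommand{\Lam}{\Lambda}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\lr}[1]{\langle #1\rangle}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[Darcy's law for a magnetized two-fluid plasma]
{Darcy's law for a magnetized two-fluid Euler-Maxwell system: sharp regularity and second-order diffusion waves}
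\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the damped two-fluid Euler-Maxwell system in $\R^3$ near a constant state with an arbitrary magnetic field. For zero background field and data small in $H^{11}\cap L^1$, Duan, Liu and Zhu proved convergence to diffusion waves in $L^2$, at the rate $t^{-5/4}$ for the densities and the magnetic field and $t^{-7/4}$ for the velocities and the electric field. We obtain these rates for every background field and for data in $H^{7/2}\cap L^1$ of which only the gradient is small. The index $7/2$ cannot be lowered. It is needed only for the electric field, and any index above $5/2$ suffices for the other unknowns. A nonzero background field couples the two limiting heat equations into an anisotropic parabolic system. We also construct corrected diffusion waves which raise the rates to $t^{-7/4}$ and $t^{-9/4}$ for data in $H^{9/2}\cap L^1$. As a consequence, the uncorrected rates are exact whenever the total initial momentum is nonzero.
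\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

When friction dominates inertia, the velocity of a compressible fluid should eventually be determined by the forces acting on it, so that the density obeys a parabolic equation. This is Darcy's law, justified for damped gas dynamics by Hsiao and Liu \cite{HL}. Duan, Liu and Zhu \cite{DLZ} proved a version of it for a collisional plasma of ions and electrons with no background magnetic field. Here we determine how much regularity their conclusion requires, extend it to magnetized plasmas, and find the next term of the asymptotics.

The ions $(\al=i)$ and electrons $(\al=e)$ are described by
\begin{equation}\label{EM}
\left\{\begin{aligned}
&\pa_t n_\al+\na\cdot(n_\al u_\al)=0,\\
&m_\al n_\al(\pa_tu_\al+u_\al\cdot\na u_\al)+\na p_\al(n_\al)
=q_\al n_\al(E+u_\al\times B)-\nu_\al m_\al n_\al u_\al,\\
&\pa_tE-\na\times B=n_eu_e-n_iu_i,\qquad \pa_tB+\na\times E=0,\\
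&\na\cdot E=n_i-n_e,\qquad \na\cdot B=0,
\end{aligned}\right.
\end{equation}
for $t>0$ and $x\in\R^3$. The unknowns are the densities $n_\al$, the velocities $u_\al$ and the electromagnetic field $[E,B]$. The masses $m_\al$ and collision frequencies $\nu_\al$ are arbitrary positive constants, $q_i=1$, $q_e=-1$, and the pressures are smooth with $p_\al'>0$ on $(0,\infty)$. The system of \cite{DLZ}, with light speed $c$ and charges $\pm e$, takes this form once $x$ and $u_\al$ are divided by $c$, the fields by $4\pi ce$, the masses by $4\pi e^2$ and the pressures by $4\pi c^2e^2$.

Fix any $B_\infty\in\R^3$ and write
\[
\rho_\al=n_\al-1,\quad b=B-B_\infty,\quad \rho=[\rho_i,\rho_e],\quad u=[u_i,u_e],\quad U=[\rho,u,E,b].
\]
A subscript $0$ marks initial values. We prescribe
\begin{equation}\label{ID}
U|_{t=0}=U_0,\qquad \na\cdot E_0=\rho_{i0}-\rho_{e0},\qquad \na\cdot b_0=0.
\end{equation}

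To describe the large-time profile, set $T_\al=p_\al'(1)$, $\ga_\al=m_\al\nu_\al$ and
\[
T=T_i+T_e,\quad \ga=\ga_i+\ga_e,\quad \theta_\al=\frac{\ga_\al}{\ga},\quad
\mu_1=\frac T\ga,\quad \mu_2=\frac{\ga_i\ga_e}{\ga}.
\]
By a \emph{diffusion wave} we mean a solution of the linear system
\begin{equation}\label{DW}
\pa_t\bar\rho+\na\cdot\bar v=0,\qquad \pa_t\bar b+\na\times\bar E=0,\qquad \na\cdot\bar b=0,
\end{equation}
closed by the Darcy law
\begin{equation}\label{Darcy}
\left\{\begin{aligned}
&\bar J=\na\times\bar b,\qquad \bar v=-\mu_1\na\bar\rho+\ga^{-1}\bar J\times B_\infty,\\
&\bar u_i=\bar v+\theta_e\bar J,\qquad \bar u_e=\bar v-\theta_i\bar J,\\
&\bar E=(\theta_eT_i-\theta_iT_e)\na\bar\rho+\mu_2\bar J-\big(\bar v+(\theta_e-\theta_i)\bar J\big)\times B_\infty.
\end{aligned}\right.
\end{equation}
This system is parabolic for every $B_\infty$; see Lemma \ref{lem.par}. From now on $[\bar\rho,\bar u,\bar E,\bar b]$ is the diffusion wave with
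\[
\bar\rho|_{t=0}=\bar\rho_0:=\theta_i\rho_{i0}+\theta_e\rho_{e0},\qquad \bar b|_{t=0}=b_0.
\]
If $B_\infty=0$, then $\bar\rho=e^{\mu_1t\Delta}\bar\rho_0$ and $\bar b=e^{\mu_2t\Delta}b_0$, and we recover the profile of \cite[Section 4.1]{DLZ}. Our first result is the following.

\begin{theorem}\label{thm.1}
Let $B_\infty\in\R^3$ and $5/2<s_0\le s$. There is $\epsilon>0$ such that, if $U_0\in H^s\cap L^1$ satisfies the constraints in \eqref{ID} and
\begin{equation}\label{small}
\|\na U_0\|_{H^{s_0-1}}\le\epsilon,
\end{equation}
then \eqref{EM}, \eqref{ID} has a unique solution $U\in C([0,\infty);H^s)\cap C^1([0,\infty);H^{s-1})$. For $t\ge0$ and $\al=i,e$,
\begin{align*}
\|\rho_\al-\bar\rho\|_{L^2}+\|b-\bar b\|_{L^2}&\le C_0(1+t)^{-\frac54},\\
\|u_\al-\bar u_\al\|_{L^2}&\le C_0(1+t)^{-\frac74},\\
\|E-\bar E\|_{L^2}&\le C_0(1+t)^{-\min\{\frac74,\frac s2\}}.
\end{align*}
The number $\epsilon$ depends only on $s_0$, $s$, $B_\infty$, $m_\al$, $\nu_\al$ and $p_\al$. The constant $C_0$ depends in addition on an upper bound for $\|U_0\|_{H^s\cap L^1}$.
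\end{theorem}

The rates improve if the initial data of the wave are corrected. With $B_0=B_\infty+b_0$, define
\begin{align}
\Phi&=\ga^{-1}\big(m_in_{i0}u_{i0}+m_en_{e0}u_{e0}+E_0\times B_0\big),\label{Phi}\\
\Psi&=\theta_im_en_{e0}u_{e0}-\theta_em_in_{i0}u_{i0}+\mu_2E_0-\big(\Phi+(\theta_e-\theta_i)E_0\big)\times B_\infty\notag\\
&\quad-\int_0^\infty\big\{(\theta_e\rho_i+\theta_i\rho_e)E+(\theta_en_iu_i+\theta_in_eu_e)\times b\big\}\,dt.\label{Psi}
\end{align}
Thus $\ga\Phi$ is the initial momentum density of the fluids and the field together. Let $[\rho^*,u^*,E^*,b^*]$ be the diffusion wave with
\[
\rho^*|_{t=0}=\bar\rho_0-\na\cdot\Phi,\qquad b^*|_{t=0}=b_0-\na\times\Psi .
\]

\begin{theorem}\label{thm.2}
Under the assumptions of Theorem \ref{thm.1}, the integral in \eqref{Psi} converges in $L^1$, so that $\Phi,\Psi\in L^1$. For $t\ge1$ and $\al=i,e$,
\begin{align*}
\|\rho_\al-\rho^*\|_{L^2}&\le C_0t^{-\frac74},&
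\|b-b^*\|_{L^2}&\le C_0t^{-\min\{\frac74,\frac s2\}},\\
\|u_\al-u_\al^*\|_{L^2}&\le C_0t^{-\min\{\frac94,\frac{s+1}2\}},&
\|E-E^*\|_{L^2}&\le C_0t^{-\min\{\frac94,\frac s2\}}.
\end{align*}
\end{theorem}

The last result gives lower bounds for the nonlinear problem.

\begin{theorem}\label{thm.3}
In the setting of Theorem \ref{thm.1} the following hold.

\smallskip\noindent{\rm(i)} The limits
\[
\lim_{t\to\infty}t^{\frac54}\|[\rho_\al-\bar\rho,\,b-\bar b]\|_{L^2},\qquad
\lim_{t\to\infty}t^{\frac74}\|u-\bar u\|_{L^2}
\]
exist. Both vanish if $\int\Phi\,dx=\int\Psi\,dx=0$, and both are positive otherwise.

\smallskip\noindent{\rm(ii)} For each $r\in(s,s+1)$ there are data, arbitrarily small in $H^s\cap L^1$, for which
\[
\liminf_{t\to\infty}\ t^{r}\int_t^{t+1}\|E-\bar E\|_{L^2}^2\,d\tau>0,
\]
and the same holds with $E-E^*$ or $b-b^*$ in place of $E-\bar E$.

\smallskip\noindent{\rm(iii)} If $B_\infty\ne0$ and $\int\bar\rho_0\,dx\ne0$, then the limits
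\[
\lim_{t\to\infty}t^{\frac34}\|\rho_\al-e^{\mu_1t\Delta}\bar\rho_0\|_{L^2},\qquad
\lim_{t\to\infty}t^{\frac34}\|b-e^{\mu_2t\Delta}b_0\|_{L^2}
\]
exist and are positive.
\end{theorem}

Some comments are in order. First, Theorem \ref{thm.1} contains \cite[Theorem 1.1]{DLZ}. That theorem assumes $B_\infty=0$, isothermal pressures and smallness in $H^{11}\cap L^1$, and its proof leaves out the parameters for which a certain cubic has a multiple root. Condition \eqref{small} allows the $L^1$ and $L^2$ norms of $U_0$ to be arbitrarily large, and also the $H^s$ norm when $s>s_0$.

Second, Theorem \ref{thm.3}(ii) shows that the exponent $s/2$ cannot be increased anywhere in Theorems \ref{thm.1} and \ref{thm.2}. Hence, among the spaces $H^s\cap L^1$ with $s>5/2$, the full set of rates in \cite{DLZ} holds for all small data if and only if $s\ge7/2$. The obstruction is a weakly damped electromagnetic wave of high frequency. The fluid components of such a wave are smaller by one power of the frequency, which is why the velocities need no extra regularity in Theorem \ref{thm.1}.

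Third, for $s\ge9/2$ Theorem \ref{thm.2} gains a factor $t^{-1/2}$ in every component. By Theorem \ref{thm.3}(i), the correction is necessary for this when the total initial momentum is nonzero. The field $\Psi$ depends on the solution through a time integral, as do the coefficients in the expansion of Navier-Stokes flows \cite{FM}. When $B_\infty=0$, however, the density profile $\rho^*=e^{\mu_1t\Delta}(\bar\rho_0-\na\cdot\Phi)$ is explicit in the data. We do not claim that the exponents $7/4$, $9/4$ and $(s+1)/2$ in Theorem \ref{thm.2} are optimal.

Finally, the formal computation in \cite[Section 2.1]{DLZ}, which takes $u_i=u_e$ and a constant magnetic field, gives the heat equation with coefficient $\mu_1$ for every field strength. Theorem \ref{thm.3}(iii) shows that this equation does not govern \eqref{EM} when $B_\infty\neq0$. Diffusion across the field lines produces a magnetic perturbation as large as the density perturbation, and this perturbation acts back on the density.

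The proofs rest on three estimates. Lemma \ref{lem.energy} is a nonlinear energy inequality that holds uniformly over a class of Fourier weights, one of them of order $-1$. It gives the high-frequency decay without Duhamel's formula, which would lose derivatives. Lemma \ref{lem.fluid} gains one derivative for the fluid variables by a correction modelled on the canonical momentum of a charged particle; it also leads to the lower bound in Theorem \ref{thm.3}(ii). Theorem \ref{thm.low} describes the low frequencies to second order through two changes of unknown, with no expansion of eigenvalues.

We now turn to related work. The regularity-loss structure of the one-fluid system was found in \cite{Duan,UK,UWK}. Global solutions of the two-fluid system were constructed in \cite{DLZ12,Peng,XXK}. Decay to the constant state at the rate $t^{-3/4}$ under low regularity is due to Xu, Mori and Kawashima \cite{XMK} and Xu and Kawashima \cite{XK,XK2}. Tan and Wang \cite{TW} allow a background field and a large $L^1$ norm for two fluids with equal parameters. For data small in $H^6$ they obtain the rates $t^{-3/4}$ for $U$ and $t^{-5/4}$ for $[u,E]$. These results concern convergence to the constant state, and we know of no improvement of the diffusion-wave theorem of \cite{DLZ}. For one fluid, global existence without smallness in $L^2$ was proved in \cite{CPSX}. Parabolic profiles for partially dissipative systems without regularity loss are studied in \cite{BHN,Ng,SXZ}.

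Several of our tools are borrowed. The functionals of Section \ref{sec3} are essentially those of \cite{Duan,DLZ,UK}. We use Schonbek's Fourier splitting \cite{Sch}, at high as well as low frequencies; compare the interpolation argument of \cite{TW}. Effective unknowns like those of Section \ref{sec4} appear in \cite{CPSX,SXZ}. The gain obtained by correcting the data of a parabolic profile is familiar from the damped wave equation \cite{Ni}; see also \cite{Ng}.

Section \ref{sec2} derives the diffusion waves. Sections \ref{sec3} and \ref{sec4} deal with the linearized system. Section \ref{sec5} treats the nonlinear system and proves the three theorems.

\medskip
\noindent{\it Notations.} The positive constants $C$ and $\lam$ may change from line to line and depend only on the same quantities as $\epsilon$. The constant $C_0$ may also depend on a bound for $\|U_0\|_{H^s\cap L^1}$. We write $F\sim G$ if $\lam F\le G\le CF$. The norm and inner product of $L^2(\R^3)$ are $\|\cdot\|$ and $\lr{\cdot,\cdot}$, and $(\cdot|\cdot)$ is the Hermitian product of vectors. The Fourier transform $\hat F(k)$ is unitary and $D=-\ri\na$. We put
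\[
\lr k=(1+|k|^2)^{1/2},\qquad \chi(k)=\frac{|k|}{\lr k},\qquad \omega(k)=\frac{|k|}{\lr k^2},
\]
and $\|F\|_\sigma=\|\lr D^\sigma F\|$, $\chi F=\chi(D)F$. Note that $\|F\|^2=\|\chi F\|^2+\|F\|_{-1}^2$. The parts of $F$ with frequencies $|k|\le1$ and $|k|>1$ are $F^l$ and $F^h$. The fluid variables are collected in $V=[\rho,u]$.

\section{Derivation of diffusion waves}\label{sec2}

\subsection{Darcy's law with a background field}
Given vectors $H_i,H_e,J$, consider the algebraic system
\begin{equation}\label{alg}
\ga_\al u_\al-q_\al(E+u_\al\times B_\infty)=H_\al\quad(\al=i,e),\qquad u_i-u_e=J.
\end{equation}
Put $v=\theta_iu_i+\theta_eu_e$. Combining the first two equations with the coefficients $(1,1)$ and then $(\theta_e,-\theta_i)$, we find the unique solution
\begin{equation}\label{algsol}
\begin{aligned}
&v=\ga^{-1}(H_i+H_e+J\times B_\infty),\qquad u_i=v+\theta_eJ,\qquad u_e=v-\theta_iJ,\\
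&E=\theta_iH_e-\theta_eH_i+\mu_2J-\big(v+(\theta_e-\theta_i)J\big)\times B_\infty.
\end{aligned}
\end{equation}

The motivation for \eqref{Darcy} is as follows. Linearize \eqref{EM}, drop the inertia and the displacement current, and set $\rho_i=\rho_e=\bar\rho$. This leaves \eqref{alg} with $H_\al=-T_\al\na\bar\rho$ and $J=\na\times\bar b$, and then \eqref{algsol} is \eqref{Darcy}. Only the algebraic equivalence of \eqref{alg} and \eqref{algsol} is used in the proofs.

\subsection{Coupled diffusion of the density and the magnetic field}
Let $\cK(k)$ be the symbol of the map $[\bar\rho,\bar b]\mapsto[\bar u_i,\bar u_e,\bar E]$ in \eqref{Darcy}, and let
\[
\cP(k)[u_i,u_e,E]=[\ri k\cdot(\theta_iu_i+\theta_eu_e),\ \ri k\times E],\qquad \cL(k)=\cP(k)\cK(k).
\]
Both $\cK$ and $\cP$ are linear in $k$. The range of $\cP(k)$ lies in
\[
\Sigma_k=\{[\varrho,\beta]\in\C\times\C^3:\ k\cdot\beta=0\}.
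\]
A diffusion wave with data $W_0$ is given in Fourier variables by $e^{-t\cL}\hat W_0$ and $\cK e^{-t\cL}\hat W_0$. Its density satisfies
\begin{equation}\label{rhoeq}
\pa_t\bar\rho-\mu_1\Delta\bar\rho=\ga^{-1}\Delta(B_\infty\cdot\bar b).
\end{equation}

\begin{lemma}\label{lem.par}
For $k\in\R^3$, $W\in\Sigma_k$ and $t\ge0$ we have $|e^{-t\cL(k)}W|\le Ce^{-\lam|k|^2t}|W|$. Moreover, the velocity part $[u_i,u_e]$ of $\cK(k)W$ has modulus at least $\lam|k||W|$.
\end{lemma}

\begin{proof}
Let $W=[\varrho,\beta]$, and let $J,v,E$ be given by the symbols in \eqref{Darcy}. Then $|J|=|k||\beta|$ and $T|k||\varrho|\le\ga|v|+|B_\infty||J|$. Hence $|v|+|J|\ge\lam|k||W|$, which gives the second claim. Since $k\cdot J=0$ and $\Re(J\times B_\infty|J)=0$, we have
\[
\Re(E|J)=\mu_2|J|^2+\Re(v|J\times B_\infty).
\]
Along a solution of $\pa_tW+\cL W=0$ it follows that
\[
\tfrac12\pa_t(T|\varrho|^2+|\beta|^2)=\Re(v|T\ri k\varrho)-\Re(E|J)=-\ga|v|^2-\mu_2|J|^2\le-\lam|k|^2|W|^2.\qedhere
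\]
\end{proof}

\section{Decay property of the linearized system}\label{sec3}

\subsection{Reformulation}
Let $h_\al(n)=p_\al'(n)/n$ and $a_\al(z)=h_\al(1+z)-T_\al$. Then \eqref{EM} becomes
\begin{equation}\label{sys}
\left\{\begin{aligned}
&\pa_t\rho_\al+\na\cdot u_\al=-\na\cdot f_\al,\\
&m_\al\pa_tu_\al+T_\al\na\rho_\al+\ga_\al u_\al-q_\al(E+u_\al\times B_\infty)=g_\al,\\
&\pa_tE-\na\times b+u_i-u_e=f_e-f_i,\qquad \pa_tb+\na\times E=0,\\
&\na\cdot E=\rho_i-\rho_e,\qquad\na\cdot b=0,
\end{aligned}\right.
\end{equation}
where
\begin{equation}\label{fg}
f_\al=\rho_\al u_\al,\qquad
g_\al=-m_\al u_\al\cdot\na u_\al-a_\al(\rho_\al)\na\rho_\al+q_\al u_\al\times b.
\end{equation}
In the rest of this section $f=[f_i,f_e]$ and $g=[g_i,g_e]$ are arbitrary sources.

\subsection{Linear dissipative structure}
Define
\[
\cD=|\hat u|^2+\chi^2|\hat\rho|^2+\lr k^{-2}|\hat E|^2+\omega^2|\hat b|^2,\qquad
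S=|\hat u|^2+|\hat f|^2+\lr k^{-2}|\hat g|^2 .
\]
Observe that $\cD\ge\omega^2|\hat U|^2$.

\begin{theorem}\label{thm.cross}
There are real quadratic forms $I_1$ and $I$ in $\hat U$, with $|I_1|\le C|\hat V|^2$ and $|I|\le C|\hat U|^2$ uniformly in $k$, such that solutions of \eqref{sys} satisfy
\begin{equation}\label{cross}
\pa_tI_1+\lam\chi^2|\hat\rho|^2\le CS,\qquad \pa_tI+\lam\cD\le CS.
\end{equation}
\end{theorem}

\begin{proof}
Take
\[
I_1=\sum_\al\frac{m_\al\Re(\hat u_\al|\ri k\hat\rho_\al)}{\lr k^2},\qquad
I_2=-\frac{m_i\Re(\hat u_i|\hat E)}{\lr k^2},\qquad
I_3=-\frac{\Re(\hat E|\ri k\times\hat b)}{\lr k^4}.
\]
The constraints give $\sum_\al q_\al(\hat E|\ri k\hat\rho_\al)=-|k\cdot\hat E|^2\le0$ and $|k\times\hat b|=|k||\hat b|$. Therefore \eqref{sys} yields
\begin{align*}
\lr k^2\pa_tI_1+\sum_\al T_\al|k|^2|\hat\rho_\al|^2&\le C(|\hat u|+|\hat g|)|k||\hat\rho|+C|k|^2|\hat u|(|\hat u|+|\hat f|),\\
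\lr k^2\pa_tI_2+|\hat E|^2&\le C(|k||\hat\rho|+|\hat u|+|\hat g|)|\hat E|+C|\hat u|(|k||\hat b|+|\hat u|+|\hat f|),\\
\lr k^4\pa_tI_3+|k|^2|\hat b|^2&\le|k|^2|\hat E|^2+C(|\hat u|+|\hat f|)|k||\hat b|.
\end{align*}
By Young's inequality, the first line gives the claim for $I_1$, and the other two give
\begin{align*}
\pa_tI_2+\tfrac12\lr k^{-2}|\hat E|^2&\le\tfrac1{16}\omega^2|\hat b|^2+C\chi^2|\hat\rho|^2+CS,\\
\pa_tI_3+\tfrac12\omega^2|\hat b|^2&\le\lr k^{-2}|\hat E|^2+CS.
\end{align*}
We conclude by taking $I=KI_1+I_2+\frac14I_3$ with $K$ large.
\end{proof}

\begin{corollary}\label{cor.point}
For $|k|\le1$, solutions of \eqref{sys} satisfy
\[
|\hat U(t,k)|^2\le Ce^{-\lam|k|^2t}|\hat U_0(k)|^2+C\int_0^t|[\hat f,\hat g](\tau,k)|^2\,d\tau.
\]
\end{corollary}

\begin{proof}
Let $I_0=\frac12\sum_\al(T_\al|\hat\rho_\al|^2+m_\al|\hat u_\al|^2)+\frac12|[\hat E,\hat b]|^2$. Since $\Re(\hat u_\al\times B_\infty|\hat u_\al)=0$,
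\[
\pa_tI_0+\sum_\al\ga_\al|\hat u_\al|^2\le C|\hat f|(|k||\hat\rho|+|\hat E|)+|\hat g||\hat u|\le C|[\hat f,\hat g]|\,\cD^{1/2}.
\]
For small $\kappa>0$ we get $I_0+\kappa I\sim|\hat U|^2$ and $\pa_t(I_0+\kappa I)+\lam\cD\le C|[\hat f,\hat g]|^2$. It remains to use $\cD\ge\frac14|k|^2|\hat U|^2$.
\end{proof}

\section{Low-frequency representation}\label{sec4}

\subsection{Preparations}
In this section $U$ solves \eqref{sys} with $f=g=0$. Put
\[
\varrho=\theta_i\rho_i+\theta_e\rho_e,\qquad W=[\varrho,b],\qquad Z=[u_i,u_e,E].
\]
By Gauss's law,
\begin{equation}\label{gauss}
\rho_i=\varrho+\theta_e\na\cdot E,\qquad \rho_e=\varrho-\theta_i\na\cdot E.
\end{equation}
Define the constant $9\times9$ matrix $R$ by $RZ=[H_i/m_i,H_e/m_e,J]$, where $H_\al$ and $J$ are the left-hand sides in \eqref{alg}. Then
\begin{equation}\label{expR}
|e^{-tR}|\le Ce^{-\lam t}\qquad(t\ge0).
\end{equation}
Indeed, if $RZ=zZ$ with $Z\ne0$, then
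\[
\Big(\sum_\al m_\al|u_\al|^2+|E|^2\Big)\Re z=\sum_\al\ga_\al|u_\al|^2.
\]
The right side is positive, because $u=0$ would force $E=0$. So every eigenvalue of $R$ has positive real part, and \eqref{expR} follows whatever the multiplicities are.

By Section \ref{sec2}, $R\cK\hat W=[-\ri kT_i\hat\varrho/m_i,\,-\ri kT_e\hat\varrho/m_e,\,\ri k\times\hat b]$. Using \eqref{gauss}, we can thus write the system as
\begin{equation}\label{WZ}
\pa_t\hat W+\cP\hat Z=0,\qquad \pa_t\hat Z+R(\hat Z-\cK\hat W)=\cQ\hat Z,
\end{equation}
where $\cQ\hat Z=(k\cdot\hat E)\,[\theta_eT_ik/m_i,\,-\theta_iT_ek/m_e,\,0]$ is quadratic in $k$.

\subsection{Error estimates}
\begin{theorem}\label{thm.low}
Let $\hat W^\flat=e^{-t\cL}(\hat W_0-\cP R^{-1}\hat Z_0)$. For $|k|\le1$, $t\ge0$ and $\al=i,e$,
\begin{align*}
|[\hat\rho_\al,\hat b]-\hat W^\flat|&\le C\big(|k|^2e^{-\lam|k|^2t}+e^{-\lam t}\big)|\hat U_0|,\\
|\hat Z-\cK\hat W^\flat|&\le C\big(|k|^3e^{-\lam|k|^2t}+e^{-\lam t}\big)|\hat U_0|.
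\end{align*}
\end{theorem}

\begin{proof}
Write $O_\ell$ for any quantity bounded by $C(|k|^\ell e^{-\lam|k|^2t}+e^{-\lam t})|\hat U_0|$. By \eqref{expR}, if $\pa_ty+Ry=O_\ell$ and $|y(0)|\le C|\hat U_0|$, then $y=O_\ell$, with a smaller $\lam$. Corollary \ref{cor.point} gives $\hat U=O_0$, so \eqref{WZ} gives $\hat Z=O_1$.

Now introduce $\widetilde W=\hat W-\cP R^{-1}\hat Z\in\Sigma_k$ and $\widetilde Z=\hat Z-\cK\hat W$. From \eqref{WZ},
\[
\pa_t\widetilde W+\cL\widetilde W=-(\cL\cP R^{-1}+\cP R^{-1}\cQ)\hat Z,\qquad
\pa_t\widetilde Z+R\widetilde Z=(\cQ+\cK\cP)\hat Z.
\]
The second equation shows that $\widetilde Z=O_3$. The source in the first lies in $\Sigma_k$ and has size $|k|^3O_1$. Hence, by Lemma \ref{lem.par},
\[
|\widetilde W-\hat W^\flat|\le C|\hat U_0|\int_0^te^{-\lam|k|^2(t-\tau)}\big(|k|^4e^{-\lam|k|^2\tau}+|k|^3e^{-\lam\tau}\big)d\tau=O_2.
\]
By \eqref{gauss}, $|[\hat\rho_\al,\hat b]-\widetilde W|+|\hat W-\widetilde W|\le C|k||\hat Z|=O_2$. This proves the first estimate. The second follows from $\hat Z-\cK\hat W^\flat=\widetilde Z+\cK(\hat W-\hat W^\flat)$.
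\end{proof}

\section{Asymptotic behaviour of the nonlinear system}\label{sec5}

\subsection{Weighted product estimates}
For square integrable $F$ set
\[
\|F\|_X=\|\na F\|_{s_0-1},\qquad \|F\|_Y=\|\na F\|_{s_0-2},
\]
so that $\|F\|_Y\le\|\lr DF\|_Y=\|F\|_X$. Since $s_0>5/2$, the Cauchy-Schwarz and Sobolev inequalities give
\begin{equation}\label{emb}
\|\hat F\|_{L^1}+\|\na F\|_{L^3}\le C\|F\|_Y,\qquad \|F\|_{W^{1,\infty}}+\|\lr k\hat F\|_{L^1}\le C\|F\|_X.
\end{equation}
With $\|G\|_{L^6}\le C\|\na G\|$ and duality, these imply
\begin{equation}\label{mult}
\|\na(FG)\|\le C\|F\|_Y\|\na G\|,\qquad \|FG\|_{\pm1}\le C\|F\|_Y\|G\|_{\pm1}.
\end{equation}
We also have
\begin{equation}\label{lh}
\|G^l\|_{L^6\cap L^\infty}+\|\na G^l\|+\|G^h\|\le C\|\chi G\|,\qquad \|G\na F\|\le C\|F\|_X\|\chi G\|,
\end{equation}
where the second bound follows from the first and \eqref{emb}.

By a \emph{weight} we mean a radial function $w(k)$, positive and $C^1$ for $k\neq0$, such that $\lr k^{-s}w$ is bounded and
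\begin{equation}\label{weight}
\text{either}\quad 0\le k\cdot\na w\le(s+2)w\qquad\text{or}\quad w=\chi^s\lr k^{-1}.
\end{equation}
Examples are $\lr k^{s_0}$, $\lr k^s$, $\chi\lr k^{s_0}$, and $\chi(k/\Omega)^M$ for $0\le M\le s+2$ and $\Omega\ge1$. We write $\Lam=w(D)$. \emph{The constants $C$ and $\lam$ never depend on the weight.} The letter $\delta$ denotes a small positive constant with the same dependence as $\lam$; it will be decreased finitely many times.

\begin{lemma}\label{lem.prod}
Let $w$ be a weight, $F,G\in H^s$ and $\phi\in L^2$. Then
\begin{align}
\|\Lam(FG)\|&\le C\big(\|F\|_X\|\Lam G\|+\|G\|_X\|\Lam F\|\big),\label{P1}\\
\|[\Lam,F]\na G\|&\le C\big(\|F\|_X\|\chi\Lam G\|+\|G\|_X\|\chi\Lam F\|\big),\label{P2}\\
|\lr{[\Lam,F]G,\phi}|&\le C\big(\|F\|_X\|\Lam G\|+\|G\|_X\|\Lam F\|\big)\|\phi\|_{-1}\notag\\
&\quad+C\|G\|_X\|\chi\Lam F\|\|\phi\|.\label{P3}
\end{align}
If $F$ is real and $\|F\|_X\le\delta$, then for $a=a_i,a_e$,
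\begin{equation}\label{P4}
\|\chi\Lam a(F)\|\le C\|\chi\Lam F\|,\qquad\text{in particular}\quad\|a(F)\|_X\le C\|F\|_X.
\end{equation}
\end{lemma}

\begin{proof}
Write $\xi=k+\eta$, where $\eta$ is the frequency of $F$ and $k$ that of $G$. Set
\[
\Pi(F,G)(\xi)=\int_{|k|\le2|\xi-k|}|\hat F(\xi-k)||\hat G(k)|\,dk.
\]
For every weight, $|\na w|\le Cw/|k|$ and $\lr kw$ is nondecreasing in $|k|$. Thus $w(\xi)\le C\lr\xi^{-1}\lr\eta w(\eta)$ when $|k|\le2|\eta|$. Apply the $H^{-1}$ bound in \eqref{mult} to the functions with Fourier transforms $|\hat G|$ and $\lr\eta w|\hat F|$. This gives
\begin{equation}\label{para}
\|w\,\Pi(F,G)\|\le C\|G\|_Y\|\Lam F\|.
\end{equation}
Since $|\widehat{FG}|\le\Pi(F,G)+\Pi(G,F)$, we obtain \eqref{P1}.

For the commutators we use
\[
|w(\xi)-w(k)|\le C\min\{1,|\eta|/|k|\}\,w(k)+w(\xi)\mathbf 1_{\{|k|\le2|\eta|\}}.
\]
This is clear for $|k|\le2|\eta|$, and otherwise follows from $|\na\log w|\le C/|k|$. Now $\min\{|k|,|\eta|\}\le\lr\eta\chi(k)$, and $|k|\le2\lr k\chi(\eta)$ if $|k|\le2|\eta|$. So the Fourier transform of $[\Lam,F]\na G$ is bounded by
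\[
C(\lr\cdot|\hat F|)*(\chi w|\hat G|)+Cw\,\Pi(\chi F,\lr DG).
\]
Next, $\min\{1,|\eta|/|k|\}\le2\lr\eta/\lr\xi$, and $1\le\chi(\eta)+3\lr\xi^{-1}$ if $|k|\le2|\eta|$. So the Fourier transform of $[\Lam,F]G$ is bounded by
\[
C\lr\xi^{-1}\big\{(\lr\cdot|\hat F|)*(w|\hat G|)+w\,\Pi(F,G)\big\}+Cw\,\Pi(\chi F,G).
\]
Young's convolution inequality, \eqref{emb} and \eqref{para} now give \eqref{P2} and \eqref{P3}.

To prove \eqref{P4}, split $F=F_{\le\tau}+F_{>\tau}$ sharply at the frequency $\tau>0$. Then
\begin{equation}\label{split}
a(F)=a(F_{\le\tau})+F_{>\tau}G_\tau,\qquad G_\tau=\int_0^1a'(F_{\le\tau}+zF_{>\tau})\,dz.
\end{equation}
By \eqref{emb}, the arguments of $a$ and $a'$ lie in $[-\frac12,\frac12]$, and $\|G_\tau\|_{W^{1,\infty}}\le C$. Fix an integer $\ell\ge s+4$. Moser's inequality \cite[Chapter 2]{Majda} states that $\|\na^\ell a(F_{\le\tau})\|\le C\|\na^\ell F_{\le\tau}\|$. Hence
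\begin{equation}\label{Kf}
\|\min\{1,|D|/\tau\}^\ell a(F)\|^2\le C\|\min\{1,|D|/\tau\}^\ell F\|^2\qquad(\tau>0).
\end{equation}
In the first case of \eqref{weight}, write $(\chi w)^2=\psi(|k|)$. Then $\psi(0+)=0$ and $0\le\tau\psi'(\tau)\le2(s+3)\psi(\tau)$. In particular $\psi(\tau)\le(\tau/r)^{2s+6}\psi(r)$ for $\tau\ge r$, and therefore
\[
\psi(r)\le\int_0^\infty\min\{1,r/\tau\}^{2\ell}\psi'(\tau)\,d\tau\le C\psi(r).
\]
Integrating \eqref{Kf} against $\psi'(\tau)d\tau$ proves \eqref{P4} in this case. For $w=\chi^s\lr k^{-1}$ we use \eqref{split} with $\tau=1$ and the result for the weight $\chi^s$:
\[
\|\chi\Lam a(F)\|\le\|\chi^{s+1}a(F^l)\|+\|F^hG_1\|_{-1}\le C\|\chi^{s+1}F^l\|+C\|F^h\|_{-1}\le C\|\chi\Lam F\|.\qedhere
\]
\end{proof}

\subsection{Global existence}
For a weight $w$ we define
\begin{gather*}
\cH_\al=\frac12\int\big(h_\al(n_\al)|\Lam\rho_\al|^2+m_\al n_\al|\Lam u_\al|^2\big)dx,\qquad
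\cH=\cH_i+\cH_e+\frac12\|\Lam[E,b]\|^2,\\
\cE_w=\cH+\kappa\int w^2I\,dk,\qquad \cD_w=\int w^2\cD\,dk,
\end{gather*}
where $\kappa>0$ is a small constant.

\begin{theorem}\label{thm.global}
Let $U_0\in H^s$ satisfy the constraints in \eqref{ID}, and \eqref{small} with $\epsilon$ small. Then there is a unique global solution in the class of Theorem \ref{thm.1}. It satisfies $\|U(t)\|_X\le\delta$ and $\int_0^\infty\|u\|_X^2dt\le1$. Moreover, for every weight,
\begin{equation}\label{global}
\sup_{t\ge0}\|\Lam U(t)\|^2+\int_0^\infty\cD_w\,dt\le C\|\Lam U_0\|^2.
\end{equation}
\end{theorem}

The theorem follows from the next lemma. Differential inequalities are understood in their time-integrated form.

\begin{lemma}[a priori estimate]\label{lem.energy}
Let $U\in C([0,t_1];H^s)\cap C^1([0,t_1];H^{s-1})$ solve \eqref{sys}, \eqref{fg}, with $\|U(t)\|_X\le\delta$. Then for every weight, $\cE_w\sim\|\Lam U\|^2$ and
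\begin{equation}\label{energy}
\frac d{dt}\cE_w+\lam\cD_w\le C\|u\|_X^2\,\cE_w.
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $w$ is bounded, which justifies all the computations below. Indeed, an unbounded weight is the increasing limit of the bounded weights $w/(1+zw)$ as $z\downarrow0$, and the integrated inequality passes to the limit by dominated convergence. Put
\[
\Gamma=\|[\Lam u,\chi\Lam\rho]\|\le\cD_w^{1/2},\qquad \Theta=\|u\|_X\|\Lam U\|+\delta\Gamma.
\]
In Steps 1 and 2 we fix a species and omit its index.

\medskip\noindent{\bf Step 1.} Applying $\Lam$ to the fluid equations gives
\begin{equation}\label{Lsys}
\begin{aligned}
&(\pa_t+u\cdot\na)\Lam\rho+n\na\cdot\Lam u=r_1,\\
&m(\pa_t+u\cdot\na)\Lam u+h(n)\na\Lam\rho+m\nu\Lam u-q(\Lam E+\Lam u\times B_\infty)=r_2,
\end{aligned}
\end{equation}
where
\begin{align*}
r_1&=-[\Lam,u]\cdot\na\rho-[\Lam,\rho]\na\cdot u=-\na\cdot\Lam f+u\cdot\na\Lam\rho+\rho\na\cdot\Lam u,\\
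r_2&=-m[\Lam,u]\cdot\na u-[\Lam,a(\rho)]\na\rho+q\Lam(u\times b).
\end{align*}
Note also that $\Lam g-r_2=-mu\cdot\na\Lam u-a(\rho)\na\Lam\rho$. By \eqref{P1}, \eqref{P2}, \eqref{P4} and \eqref{mult},
\begin{equation}\label{rem}
\|r_1\|\le C\delta\Gamma,\qquad \|r_2\|+\|\Lam f\|\le C\Theta,\qquad \|\Lam g-r_2\|_{-1}\le C\|V\|_X\Gamma.
\end{equation}
Since this holds for both species,
\begin{equation}\label{S}
\int w^2S\,dk\le\|\Lam u\|^2+C\Theta^2.
\end{equation}

\medskip\noindent{\bf Step 2.} We claim that
\begin{equation}\label{Hal}
\Big|\frac d{dt}\cH_\al+\ga_\al\int n_\al|\Lam u_\al|^2dx-q_\al\lr{n_\al\Lam u_\al,\Lam E}\Big|\le C\Theta\Gamma.
\end{equation}
Test \eqref{Lsys} with $h(n)\Lam\rho$ and $n\Lam u$, and use the continuity equation. The term with $B_\infty$ vanishes, and the expression inside the absolute value equals
\[
\frac12\int(h-nh')(\na\cdot u)|\Lam\rho|^2dx+\int\Lam\rho\,\na p'(n)\cdot\Lam u\,dx+\lr{r_2,n\Lam u}+\lr{r_1,h\Lam\rho}.
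\]
By \eqref{lh}, the two integrals are bounded by $C\|u\|_X\Gamma\|\Lam\rho\|$ and $C\delta\Gamma^2$. By \eqref{rem}, the third term is bounded by $C\Theta\Gamma$, and $|\lr{r_1,h\Lam\rho^h}|\le C\delta\Gamma^2$.

It remains to test $r_1$ with $\phi=h(n)\Lam\rho^l$. By \eqref{mult} and \eqref{P4}, $\|\na\phi\|\le C\Gamma$ and $\|\phi\|_1\le C\|\Lam\rho\|$. The second expression for $r_1$ gives
\begin{align*}
|\lr{r_1,\phi}|&\le\|\Lam f\|\|\na\phi\|+\|\na\Lam\rho\|_{-1}\|u\phi\|_1+\|\Lam u\|\|\na(\rho\phi)\|\\
&\le C\Theta\Gamma+C\Gamma\|u\|_X\|\Lam\rho\|+C\delta\Gamma^2.
\end{align*}
This proves \eqref{Hal}.

\medskip\noindent{\bf Step 3.} Maxwell's equations give
\[
\frac12\frac d{dt}\|\Lam[E,b]\|^2=-\sum_\al q_\al\lr{\Lam(n_\al u_\al),\Lam E}.
\]
When this is added to \eqref{Hal}, the terms with $E$ combine to $-\sum_\al q_\al\lr{[\Lam,\rho_\al]u_\al,\Lam E}$. By \eqref{P3}, this sum is bounded by $C\Theta\|\Lam E\|_{-1}+C\|u\|_X\Gamma\|\Lam E\|$. Hence
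\begin{equation}\label{H}
\Big|\frac d{dt}\cH+\sum_\al\ga_\al\int n_\al|\Lam u_\al|^2dx\Big|\le C\Theta\,\cD_w^{1/2}.
\end{equation}

\medskip\noindent{\bf Step 4.} Integrate the second inequality of \eqref{cross} against $\kappa w^2dk$, use \eqref{S}, and add \eqref{H}. For small $\kappa$ we obtain $\cE_w\sim\|\Lam U\|^2$ and
\[
\frac d{dt}\cE_w+\lam\cD_w\le C\Theta^2\le C\|u\|_X^2\cE_w+C\delta^2\cD_w.
\]
The last term is absorbed when $\delta$ is small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.global}]
The evolution equations in \eqref{EM} are symmetrizable hyperbolic and propagate the constraints. Since $s>5/2$, they have a unique local solution in $C_tH^s\cap C^1_tH^{s-1}$. This solution continues as long as its $H^s$ norm stays bounded and $|\rho_\al|\le\frac12$; see \cite{Kato,Majda} and \cite[Chapter 10]{BS}.

Take $w=\chi\lr k^{s_0}$, so that $\|\Lam U\|=\|U\|_X$ and $\|u\|_X^2\le\cD_w$. While $\|U\|_X\le\delta$, the right side of \eqref{energy} is at most $C\delta^2\cD_w$ and can be absorbed. Thus
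\[
\|U(t)\|_X^2+\int_0^t\|u\|_X^2\,d\tau\le C\epsilon^2.
\]
If $C\epsilon^2<\delta^2$, this bound persists by continuity. Gronwall's inequality in \eqref{energy} then gives \eqref{global} for every weight on the interval of existence. The choice $w=\lr k^s$ shows that this interval is $[0,\infty)$.
\end{proof}

\subsection{Asymptotic rate to constant states}

\begin{theorem}\label{thm.decay}
Under the assumptions of Theorem \ref{thm.1}, for all $t\ge0$,
\begin{gather}
\|U\|\le C_0(1+t)^{-\frac34},\qquad \|\chi U\|+\|[u,E,\na V]\|\le C_0(1+t)^{-\frac54},\label{dec1}\\
\|U^h\|\le C_0(1+t)^{-\frac s2},\qquad \|V^h\|\le C_0(1+t)^{-\frac{s+1}2}.\label{dec2}
\end{gather}
\end{theorem}

The extra decay of $V^h$ comes from the following estimate, in which the linear forcing by the fields is measured in $H^{-1}$.

\begin{lemma}\label{lem.fluid}
Let $U$ be as in Theorem \ref{thm.global}, let $w$ be a weight, and put
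\[
\Xi=\|\Lam U\|_{-1}+\|V\|_X\|\Lam U\|.
\]
There is a functional $\cF_w$ such that
\begin{gather}
\lam\|\Lam V\|^2-C\|\Lam U\|_{-1}^2\le\cF_w\le C\|\Lam V\|^2+C\|\Lam U\|_{-1}^2,\label{F1}\\
\frac d{dt}\cF_w+\lam\|\Lam V\|^2\le C\,\Xi^2.\label{F2}
\end{gather}
\end{lemma}

\begin{proof}
As before we may assume that $w$ is bounded. Define
\[
A=\lr D^{-2}\na\times b,\qquad E_1=\lr D^{-2}\big(E-\na(\rho_i-\rho_e)\big).
\]
Faraday's and Gauss's laws give
\begin{equation}\label{A}
\begin{gathered}
\pa_tA=E_1-E,\qquad \na\cdot A=0,\\
\|\Lam A\|+\|\Lam E_1\|\le C\|\Lam U\|_{-1},\qquad \|\Lam A\|_1\le\|\Lam U\|.
\end{gathered}
\end{equation}
Let
\[
\cB=\sum_\al\Big(q_\al\lr{\Lam u_\al,\Lam A}+\frac1{2m_\al}\|\Lam A\|^2\Big).
\]
We differentiate $\cB$ using \eqref{sys} and \eqref{A}. The pressure terms vanish because $\na\cdot A=0$, and the terms $\lr{\Lam E,\Lam A}$ cancel. What remains is
\begin{multline*}
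\frac d{dt}\cB+\sum_\al q_\al\lr{\Lam u_\al,\Lam E}=\sum_\al q_\al\lr{\Lam u_\al,\Lam E_1}\\
+\sum_\al\frac1{m_\al}\lr{\Lam E_1+\Lam u_\al\times B_\infty-q_\al\ga_\al\Lam u_\al+q_\al\Lam g_\al,\Lam A}.
\end{multline*}
By \eqref{rem},
\[
|\lr{\Lam g_\al,\Lam A}|\le C\Theta\|\Lam A\|+C\|V\|_X\Gamma\|\Lam A\|_1.
\]
Since $\Theta\le\Xi+\delta\Gamma$, the right side of the identity is bounded by $C(\Xi\Gamma+\Xi^2)$. We also have $|\lr{\rho_\al\Lam u_\al,\Lam E}|\le C\Xi\Gamma$. Adding \eqref{Hal} for both species therefore gives
\[
\frac d{dt}(\cH_i+\cH_e+\cB)+\lam\|\Lam u\|^2\le C(\Xi\Gamma+\Xi^2+\delta\Gamma^2).
\]
Set $\cF_w=\cH_i+\cH_e+\cB+\kappa'\int w^2I_1\,dk$ with $\kappa'>0$ small. Then \eqref{F1} holds. The first inequality of \eqref{cross} and \eqref{S} yield $\frac d{dt}\cF_w+\lam\Gamma^2\le C\Xi^2$ for small $\delta$. Finally, $\|\Lam V\|^2=\Gamma^2+\|\Lam\rho\|_{-1}^2$, which gives \eqref{F2}.
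\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.decay}]
{\bf Step 1.} By \eqref{global} with $w=\lr k^s$,
\[
\sup_{t\geq0}\|U\|_s^2+\int_0^\infty\|[u,\na V]\|^2dt\le C_0.
\]
Since $\|[f,g]\|_{L^1}\le C\|U\|\|[u,\na V]\|$, Corollary \ref{cor.point} gives
\[
|\hat U(t,k)|\le C_0\qquad(|k|\le1,\ t\ge0).
\]

\medskip\noindent{\bf Step 2.} Let $w=\chi^M\lr k^\sigma$, where $(M,\sigma)$ is one of $(0,0)$, $(1,0)$, $(s,0)$, $(s,-1)$. If $\omega(k)\le r$, then either $|k|\le\min\{1,2r\}$ or $|k|\ge1/(2r)$. So Step 1 and $\cD\ge\omega^2|\hat U|^2$ give, for every $r>0$,
\[
\|\Lam U\|^2\le r^{-2}\cD_w+C_0\big(r^{2M+3}+r^{2(s-\sigma)}\big).
\]
By \eqref{energy}, the function $y=\cE_w\exp(-C\int_0^t\|u\|_X^2d\tau)\sim\|\Lam U\|^2$ satisfies
\[
y'+\lam r^2y\le C_0r^2\big(r^{2M+3}+r^{2(s-\sigma)}\big).
\]
Choose $\lam r^2=(s+2)/(1+t)$, multiply by $(1+t)^{s+2}$ and integrate. We obtain
\[
\|\chi^MU\|_\sigma^2\le C_0(1+t)^{-\min\{M+\frac32,\,s-\sigma\}}.
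\]
This proves the bounds for $\|U\|$, $\|\chi U\|$ and $\|U^h\|$, together with
\begin{equation}\label{neg}
\|\chi^sU\|\le C_0(1+t)^{-\frac s2},\qquad \|\chi^sU\|_{-1}\le C_0(1+t)^{-\frac{s+1}2}.
\end{equation}

\medskip\noindent{\bf Step 3.} Apply Lemma \ref{lem.fluid} with $w=\chi\lr k^{s_0}$. Here $\|V\|_X\|\Lam U\|\le\delta\|\Lam V\|$, so this part of $\Xi$ is absorbed in \eqref{F2}. By \eqref{F1}, $\cF_w'+\lam\cF_w\le C\|\Lam U\|_{-1}^2$. Interpolation gives
\[
\|\Lam U\|_{-1}\le C\|\chi U\|+\|U^h\|^{\frac1s}\|U\|_s^{1-\frac1s}\le C_0(1+t)^{-\frac12}.
\]
Integrating and using \eqref{F1} again, we find $\|V\|_X\le C_0(1+t)^{-1/2}$.

Next take $w=\chi^s$. The last bound and \eqref{neg} give $\Xi\le C_0(1+t)^{-(s+1)/2}$. Then $\cF_w'+\lam\cF_w\le C\Xi^2$ and \eqref{F1} prove the bound for $\|V^h\|$. Since $s\ge s_0$, it follows that
\[
\|\na V^h\|\le C\|V^h\|^{1-\frac1{s_0}}\|V\|_X^{\frac1{s_0}}\le C_0(1+t)^{-\frac{s_0}2}.
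\]
With the bound for $\|\chi U\|$, this gives $\|\na V\|\le C_0(1+t)^{-5/4}$.

\medskip\noindent{\bf Step 4.} We now know that $\|[f,g]\|_{L^1}\le C_0(1+t)^{-3/2}$. By \eqref{sys}, the vector $Z=[u,E]$ satisfies $|\pa_t\hat Z+R\hat Z|\le C(|k||\hat U|+|[\hat f,\hat g]|)$. Hence, by \eqref{expR},
\[
\|Z^l\|\le C_0e^{-\lam t}+C\int_0^te^{-\lam(t-\tau)}\big(\|\chi U\|+\|[f,g]\|_{L^1}\big)d\tau\le C_0(1+t)^{-\frac54}.
\]
The part $Z^h$ is covered by \eqref{dec2}, since $s/2>5/4$.
\end{proof}

\subsection{Asymptotic rate to diffusion waves}

\begin{proof}[Proof of Theorem \ref{thm.2}]
{\bf Step 1.} We pass to the fluxes $j_\al=n_\al u_\al$. The vector $[\rho,j,E,b]$ solves \eqref{sys} with $f$ replaced by $0$ and $g_\al$ replaced by
\[
N_\al=q_\al(\rho_\al E+j_\al\times b)-\na\cdot\mathbb S_\al,
\]
where
\[
\mathbb S_\al=m_\al j_\al\otimes u_\al+\big(p_\al(n_\al)-p_\al(1)-T_\al\rho_\al\big)\mathrm{Id}.
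\]
The functions $N_\al$, $j_\al-u_\al$ and the integrand of \eqref{Psi} are all bounded pointwise by $C|U||[u,E,\na V]|$. By \eqref{dec1}, their $L^1$ norms are at most $C_0(1+t)^{-2}$. In particular, the integral in \eqref{Psi} converges in $L^1$.

Using $|U|\le|U^l|+|U^h|$ and \eqref{lh}, we can also write each of these functions as the sum of an $L^2$ function and an $L^1$ function, both of norm at most $C\|\chi U\|\|[u,E,\na V]\|$. Thus
\begin{equation}\label{N}
\|N\|_{L^1}\le C_0(1+t)^{-2},\qquad \|N^l\|+\|(j-u)^l\|\le C_0(1+t)^{-\frac52}.
\end{equation}

\medskip\noindent{\bf Step 2.} In the rest of the proof $t\ge1$, $\ell\in\{0,1\}$, and $\|\cdot\|_{\rm low}$ is the norm of $L^2(\{|k|\le1\})$. Put
\[
W_0=[\bar\rho_0,b_0],\qquad Z=[j_i,j_e,E],\qquad \mathbf N=[N_i/m_i,N_e/m_e,0],
\]
and
\[
\hat W^\flat(t)=e^{-t\cL}(\hat W_0-\cP R^{-1}\hat Z_0)-\int_0^te^{-(t-\tau)\cL}\cP R^{-1}\hat{\mathbf N}(\tau)\,d\tau.
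\]
The source has only flux components, so it satisfies the constraints, and Theorem \ref{thm.low} applies inside Duhamel's formula. We use $\|N\|_{L^1}$ for $\tau\le t/2$ and $\|N^l\|$ for $\tau\geq t/2$. The errors $\mathcal R_0=[\hat\rho_\al,\hat b]-\hat W^\flat$ and $\mathcal R_1=\hat Z-\cK\hat W^\flat$ then satisfy
\begin{align*}
\|\mathcal R_\ell\|_{\rm low}&\le C_0t^{-\frac74-\frac\ell2}\Big(1+\int_0^{t/2}\|N\|_{L^1}d\tau\Big)+C\int_{t/2}^t(1+t-\tau)^{-1-\frac\ell2}\|N^l\|\,d\tau\\
&\le C_0t^{-\frac74-\frac\ell2}.
\end{align*}

\medskip\noindent{\bf Step 3.} Let
\[
F=R^{-1}\Big(Z_0+\int_0^\infty\mathbf N\,d\tau\Big)\in L^1,\qquad \hat W^\infty(t)=e^{-t\cL}(\hat W_0-\cP\hat F).
\]
For $\tau\le t/2$, Lemma \ref{lem.par} shows that $e^{-(t-\tau)\cL}-e^{-t\cL}$ has norm at most $C\tau|k|^2e^{-\lam|k|^2t}$ on $\Sigma_k$. Therefore
\begin{align*}
\big\||k|^\ell(\hat W^\flat-\hat W^\infty)\big\|_{\rm low}
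&\le Ct^{-\frac94-\frac\ell2}\int_0^{t/2}\tau\|N\|_{L^1}d\tau+Ct^{-\frac54-\frac\ell2}\int_{t/2}^\infty\|N\|_{L^1}d\tau\\
&\quad+C\int_{t/2}^t(1+t-\tau)^{-\frac{1+\ell}2}\|N^l\|\,d\tau.
\end{align*}
By \eqref{N}, the right side is at most $C_0t^{-2-\ell/2}\log(2+t)\le C_0t^{-7/4-\ell/2}$.

\medskip\noindent{\bf Step 4.} We identify $F=[F_i,F_e,F_E]$. By the definition of $R$, it solves \eqref{alg} with
\[
H_\al=m_\al j_{\al0}+\int_0^\infty N_\al\,dt,\qquad J=E_0.
\]
Write $\equiv$ for equality up to a sum of first derivatives of $L^1$ functions. Maxwell's equations give the momentum identity
\[
\sum_\al q_\al(\rho_\al E+j_\al\times b)=-\pa_t(E\times b)+\na\cdot\Big(E\otimes E+b\otimes b-\frac{|E|^2+|b|^2}2\,\mathrm{Id}\Big).
\]
The tensor on the right, the tensors $\mathbb S_\al$ and the vector $E\times b$ have $L^1$ norm at most $C\|U\|^2\le C_0(1+t)^{-3/2}$, which is integrable in time. Consequently
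\[
\int_0^\infty N_\al\,dt\equiv q_\al\int_0^\infty(\rho_\al E+j_\al\times b)\,dt,\qquad
\int_0^\infty(N_i+N_e)\,dt\equiv E_0\times b_0.
\]
Comparing \eqref{algsol} with \eqref{Phi} and \eqref{Psi}, we find $\theta_iF_i+\theta_eF_e\equiv\Phi$ and $F_E\equiv\Psi$.

Let $W^*=[\rho^*,b^*]$. We have shown that $\hat W^\infty(0)-\hat W^*(0)$, which lies in $\Sigma_k$, has modulus at most $C_0|k|^2$. By Lemma \ref{lem.par},
\[
\big\||k|^\ell(\hat W^\infty-\hat W^*)\big\|_{\rm low}\le C_0t^{-\frac74-\frac\ell2}.
\]

\medskip\noindent{\bf Step 5.} Steps 2--4, the bound $|\cK|\le C|k|$ and \eqref{N} give
\[
\|[\rho_\al-\rho^*,b-b^*]^l\|\le C_0t^{-\frac74},\qquad \|[u-u^*,E-E^*]^l\|\le C_0t^{-\frac94}.
\]
Since $|\hat W^*(0)|\le C_0\lr k$, Lemma \ref{lem.par} gives $\|[\rho^*,u^*,E^*,b^*]^h\|\le C_0e^{-\lam t}$ for $t\ge1$. The high frequencies of $U$ are bounded by \eqref{dec2}. As $(s+1)/2>7/4$, the theorem follows.
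\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.1}]
Existence and uniqueness are part of Theorem \ref{thm.global}. For $t\le1$ the estimates hold because, by Lemma \ref{lem.par}, the $L^2$ norm of the wave is at most $C\|U_0\|_1$. For $t\ge1$, note that the Fourier transform of $[\rho^*-\bar\rho,b^*-\bar b]$ is
\begin{equation}\label{diff}
-e^{-t\cL(k)}[\ri k\cdot\hat\Phi(k),\ \ri k\times\hat\Psi(k)].
\end{equation}
Its $L^2$ norm is at most $C_0t^{-5/4}$, and at most $C_0t^{-7/4}$ after multiplication by $\cK(k)$. Theorem \ref{thm.2} now gives the result, since $s/2>5/4$ and $(s+1)/2>7/4$.
\end{proof}

\subsection{Lower bounds}

\begin{proof}[Proof of Theorem \ref{thm.3}{\rm(i)}]
By Theorem \ref{thm.2}, we may replace $[\rho_\al,u,b]$ by $[\rho^*,u^*,b^*]$ in both limits. Substitute $k=\xi/\sqrt t$ in \eqref{diff}. The functions $\hat\Phi$ and $\hat\Psi$ are bounded and continuous, and $\cL$ is homogeneous of degree two. By dominated convergence, the first limit is the $L^2$ norm of
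\[
G(\xi)=e^{-\cL(\xi)}[\ri\xi\cdot\hat\Phi(0),\ \ri\xi\times\hat\Psi(0)].
\]
In the same way, the second limit is the $L^2$ norm of the velocity part of $\cK G$. By Lemma \ref{lem.par}, each limit vanishes exactly when $G=0$ identically, that is, when $\hat\Phi(0)=\hat\Psi(0)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.3}{\rm(ii)}]
Here $C$ and $\lam$ may also depend on $r$.

\medskip\noindent{\bf Step 1.} Fix a unit vector $\mathbf e$. For small $\varepsilon>0$ take
\[
V_0=0,\qquad E_0=0,\qquad \hat b_0(k)=\varepsilon\lr k^{-r-\frac52}\,\ri k\times\mathbf e .
\]
The constraints hold, and $\|U_0\|_{H^s\cap L^1}\le C\varepsilon$. Indeed $r>s$, and a Bessel kernel of order greater than one belongs to $W^{1,1}$. For $M\in\{s+1,s+2\}$ we have $M>r$, and polar coordinates give
\begin{equation}\label{tail}
\|\chi(D/\Omega)^MU_0\|\sim\varepsilon\Omega^{-r}\qquad(\Omega\ge1).
\end{equation}
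Let $K\ge1$ be a large constant and let $t\ge1$. Set
\[
\Omega=\sqrt{Kt},\qquad w=\chi(k/\Omega)^{s+2},\qquad Q=\|\Lam U_0\|,\qquad \zeta=K^{-1/2}+\varepsilon.
\]
We have $\lr k^{-1}w\le\Omega^{-1}\chi(k/\Omega)^{s+1}$. Apply \eqref{global} with the weights $w$, $\chi(k/\Omega)^{s+1}$ and $\lr k^{s_0}$, and use \eqref{tail}. This gives
\begin{equation}\label{ub}
\begin{gathered}
\sup_{\tau\geq0}\|\Lam U\|^2+\int_0^\infty\cD_w\,d\tau\le CQ^2,\\
\sup_{\tau\geq0}\|\Lam U\|_{-1}\le C\Omega^{-1}Q,\qquad \int_0^\infty\|V\|_X^2\,d\tau\le C\varepsilon^2.
\end{gathered}
\end{equation}

\medskip\noindent{\bf Step 2.} We show that little of the energy $\cH$ is lost before the time $t+1$. By \eqref{ub}, $\int_0^{t+1}\Xi^2d\tau\le C\zeta^2Q^2$. Integrate \eqref{F2}, and use \eqref{F1}, $V_0=0$ and $\Theta\le\Xi+\|\Lam V\|$. We get
\begin{equation}\label{Vsmall}
\int_0^{t+1}\big(\|\Lam V\|^2+\Theta^2\big)d\tau\le C\zeta^2Q^2.
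\end{equation}
Since $\cH(0)=Q^2/2$, estimates \eqref{H}, \eqref{ub} and \eqref{Vsmall} imply $|2\cH(\tau)-Q^2|\le C\zeta Q^2$ for $0\le\tau\le t+1$. Using \eqref{Vsmall} once more,
\begin{equation}\label{sum}
\int_t^{t+1}\big(\|\Lam E\|^2+\|\Lam b\|^2\big)d\tau\ge(1-C\zeta)Q^2.
\end{equation}

\medskip\noindent{\bf Step 3.} This energy is shared almost equally by the two fields. By \eqref{A} and Amp\`ere's law,
\[
\frac d{d\tau}\lr{\Lam E,\Lam A}=\|\Lam b\|^2-\|\Lam E\|^2-\|\Lam b\|_{-1}^2-\lr{\Lam(j_i-j_e),\Lam A}+\lr{\Lam E,\Lam E_1}.
\]
Also $\|\Lam j\|\le C\|\Lam U\|$ by \eqref{P1}. So \eqref{A} and \eqref{ub} give
\[
\Big|\int_t^{t+1}\big(\|\Lam b\|^2-\|\Lam E\|^2\big)d\tau\Big|\le C\Omega^{-1}Q^2\le C\zeta Q^2.
\]
Fix $K$ large and $\varepsilon$ small, independently of $t$. Combining the last bound with \eqref{sum},
\[
\min\Big\{\int_t^{t+1}\|\Lam E\|^2d\tau,\ \int_t^{t+1}\|\Lam b\|^2d\tau\Big\}\ge\frac{Q^2}4\ge\lam\varepsilon^2(Kt)^{-r}.
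\]
On the other hand $w\le(|k|/\Omega)^{s+2}$. For $\tau\ge1$, Lemma \ref{lem.par} therefore gives
\[
\|\Lam[\bar E,E^*,b^*](\tau)\|\le C_0\Omega^{-s-2},
\]
which is $o(Q)$ as $t\to\infty$. Since $w\le1$, the three lower bounds follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.3}{\rm(iii)}]
By Theorem \ref{thm.1}, we may replace $[\rho_\al,b]$ by $[\bar\rho,\bar b]$. The function $\hat b_0$ is continuous and $k\cdot\hat b_0=0$, so $\hat b_0(0)=0$. Write $[\varrho,\beta](t,k)=e^{-t\cL(k)}[1,0]$. Rescaling as in part (i), we find that the two limits are $(2\pi)^{-3/2}|\int\bar\rho_0\,dx|$ times
\[
\|\varrho(1,k)-e^{-\mu_1|k|^2}\|_{L^2_k}\qquad\text{and}\qquad\|\beta(1,k)\|_{L^2_k},
\]
respectively. By homogeneity and \eqref{rhoeq}, the vanishing of either norm would force $B_\infty\cdot\beta(t,k)=0$ for all $t$ and $k$. But \eqref{DW} and \eqref{Darcy} give $\pa_t\beta(0,k)=\mu_1k\times(k\times B_\infty)$, and hence
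\[
B_\infty\cdot\pa_t\beta(0,k)=-\mu_1|k\times B_\infty|^2.
\]
This is not identically zero when $B_\infty\ne0$.
\end{proof}

\end{document}
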